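\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Scattering for the semi-relativistic SPS equation]{Long range scattering for the semi-relativistic Schr\"odinger-Poisson-Slater equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study in $\R^3$ the flow of the semi-relativistic Schr\"odinger-Poisson-Slater energy,
$$i\partial_tu=\sqrt{1-\Delta}\,u+a(|x|^{-1}*|u|^2)u-b|u|^{\frac23}u.$$
Let $\jp{x}^\sigma\jp{D}^\sigma u(0)$ be small in $L^2$ for some $\sigma>\frac32$, and let $u(0)$ be radial or, more generally, a rotation invariant system of orbitals. We prove that there is a unique global solution, that it decays like $t^{-3/2}$, and that it approaches a free wave with an explicit logarithmic phase. The statement is false for $\sigma<\frac32$, and without symmetry it is false for $\sigma<2$. We also obtain global existence and modified scattering with no symmetry when the exponent $\frac23$ is replaced by any $\kappa\in(\frac45,1]$.
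\end{abstract}

\maketitle

Our goal is to construct global solutions, and to describe them at large times, for the Cauchy problem
\begin{equation}\label{SPS}
i\partial_tu=\Lambda u+V_uu,\qquad u(0)=u_0,
\end{equation}
where $u:\R\times\R^3\to\CC^m$, $\Lambda=\sqrt{1-\Delta}$ and
$$V_u=a\,\Phi_u-b|u|^\kappa,\qquad \Phi_u=|x|^{-1}*|u|^2,\qquad a,b\in\R,\quad \tfrac23\le\kappa\le1.$$
The data are measured in the weighted spaces $\Sigma^\sigma$ with norm
$$\|f\|_{\Sigma^\sigma}=\|\jp{x}^\sigma\Lambda^\sigma f\|_{L^2(\R^3)},\qquad \jp{x}=\sqrt{1+|x|^2}.$$
A \emph{finite energy solution} is a solution in $L^\infty_{loc}H^{\frac12}\cap W^{1,\infty}_{loc}H^{-\frac12}$. We use the unitary Fourier transform, and write $D=-i\nabla$ and $\nu(\xi)=\xi/\jp{\xi}$.

For $\kappa=\frac23$, equation \eqref{SPS} is the time-dependent Hartree-Fock-Slater model for $m$ orbitals with relativistic kinetic energy. If $m=1$, $a=4\alpha$ and $b=\frac83\beta$, it is the flow of the energy whose ground states were found by Bellazzini, Ozawa and Visciglia \cite{BOV}. These authors pointed out that the evolution problem had not been studied. The obstacles to a global theory are the following:
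\begin{itemize}
\item the exchange term has no smoothing effect and the Strichartz estimates lose derivatives, so the conservation laws do not give uniqueness;
\item both terms of $V_u$ decay at best like $1/t$, so both are of \emph{long range};
\item pointwise decay requires more than $\frac32$ weights, while $|u|^{2/3}u$ is not twice differentiable;
\item there is no Galilean or pseudo-conformal symmetry. The Lorentz boosts preserve free waves, but they contain $\partial_t$ and do not commute with the Coulomb kernel.
\end{itemize}

For the non-relativistic equation, long range scattering goes back to Ozawa \cite{O} and Hayashi-Naumkin \cite{HN}. The usual strategy couples a slowly growing weighted norm with an ordinary differential equation for the Fourier profile. Kawamoto, Lee, Yang and You \cite{KLYY} have recently carried it out for the Kohn-Sham equation with Coulomb and Slater terms, proving a conjecture of Pusateri and Sigal \cite{PS}. Their proof rests on the pseudo-conformal transform.

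In the semi-relativistic case with $b=0$, well-posedness is due to Lenzmann \cite{Le} and modified scattering to Pusateri \cite{P}, whose analysis in Fourier space uses that the nonlinearity is trilinear. For $a=0$ there are local results, radial results and small data results for large powers, see \cite{BGV,D,FGO,HW}. For the full equation, Breteaux, Fantechi and Faupin \cite{BFF} construct weak solutions but do not obtain uniqueness. We are not aware of a result on the asymptotics of \eqref{SPS} with $b\ne0$. For comparison, the Klein-Gordon equation gains one derivative in the Duhamel formula, and its scattering theory in weighted spaces is in \cite{HN2} for $\kappa>\frac45$ and in \cite{KG} for $\frac23<\kappa\le\frac45$.

We call $f:\R^3\to\CC^m$ \emph{spherical} if $f(Rx)=\pi(R)f(x)$ for some unitary representation $\pi$ of $SO(3)$. For $m=1$ this means radial. For $m>1$ it includes closed shells of any angular momentum. Our main result is the following.

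\begin{thm}\label{main}
Let $\kappa=\frac23$ and $\sigma>\frac32$. There exist $\bar\eps,C,c>0$ with the following property. If $u_0$ is spherical and $\eps=\|u_0\|_{\Sigma^\sigma}\le\bar\eps$, then \eqref{SPS} has a solution $u\in C(\R;H^{\frac32}\cap L^\infty)$, which is unique among all finite energy solutions, and
$$\|u(t)\|_{L^\infty}\le C\eps\jp{t}^{-\frac32}.$$
Moreover there is $u_+\in L^2$ such that
\begin{equation}\label{scat}
\|u(t)-e^{-it\Lambda-i\Theta(D)\log t}u_+\|_{L^2}\le C\eps t^{-c}\qquad\forall t\ge1,
\end{equation}
where $\Theta$ is the bounded function
\begin{equation}\label{phase}
\Theta(\xi)=a\int_{\R^3}\frac{|\hat u_+(\xi')|^2}{|\nu(\xi)-\nu(\xi')|}\,d\xi'-b\,\jp{\xi}^{\frac53}|\hat u_+(\xi)|^{\frac23}.
\end{equation}
\end{thm}

For the physical signs the index $\frac32$ cannot be lowered. Also, in contrast with \cite{KLYY}, the symmetry cannot be removed from the statement.

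\begin{thm}\label{sharp}
Let $\kappa=\frac23$, $m=1$, $a\ge0$, $b>0$ and $0\le\sigma<2$. There are Schwartz data, arbitrarily small in $\Sigma^\sigma$, for which every global finite energy solution in $L^\infty_{loc}(\R;L^\infty)$ satisfies $\inf_t\|u(t)\|_{L^\infty}>0$. If $\sigma<\frac32$ these data can be chosen radial.
\end{thm}

No symmetry is needed when the exchange energy is $\|u\|_{L^q}^q$ with $\frac{14}5<q\le3$ instead of $q=\frac83$.

\begin{thm}\label{nonrad}
Let $\frac45<\kappa\le1$. There exist $\bar\eps,C,c>0$ such that, for every $u_0$ with $\eps=\|u_0\|_{\Sigma^2}\le\bar\eps$, problem \eqref{SPS} has a solution $u\in C(\R;H^{\frac32}\cap L^\infty)$, unique among all finite energy solutions. It satisfies $\|u(t)\|_{L^8}\le C\eps\jp{t}^{-9/8}$, and \eqref{scat} holds with the second term of \eqref{phase} omitted.
\end{thm}

\begin{remark}
We do not settle the case $\kappa=\frac23$ for smooth small data without symmetry, nor the endpoint $\sigma=\frac32$, nor global regularity for large data. The first question seems to require other function spaces. Indeed the data $k^{-\sigma}e^{ikx_1}\varphi(x)$ show that the free flow obeys a uniform $t^{-3/2}$ bound on $\Sigma^\sigma$ only if $\sigma\ge\frac52$, whereas $u\mapsto|u|^{2/3}u$ does not preserve $H^\sigma$ for $\sigma\ge\frac{13}6$, see \cite{PT}.
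\end{remark}

We end with a description of the method. Following Klainerman \cite{K}, we commute the equation with the Poincar\'e vector fields and use energies on hyperboloids. To place two of these fields on the exchange term, we apply along their orbits in space-time an inequality of Maz'ya and Ka{\l}amajska-Peszek \cite{KP}. Fractional values of $\sigma$ are reached by the approximation of Bona-Smith \cite{BS}. We use no differential equation for the profile to get the sharp decay. Instead we show that the density $t^3|u(t,tv)|^2$ has some regularity in $v$ and that its local averages are almost constant in time. The potential does not enter the latter computation. Related ideas in the non-relativistic setting are the wave packet testing of \cite{IT} and the use of rescaled densities in \cite{HX}. Theorem \ref{sharp} relies on the boosted energies of \cite{FJL}, in the spirit of \cite{BGLV}.

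\section{Proof of Theorem \ref{main}}

Until the last proof of this section, $\kappa\in[\frac23,1]$ is arbitrary and no symmetry is assumed. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $(g,h)=\int\bar g\cdot h\,dx$. The letters $M,N,R$ run over $1,2,4,\dots$. The $P_N$ are radial Littlewood-Paley multipliers with sum $1$, and $P_{\le N}$ has symbol supported in $|\xi|\le2N$. We put
$$\PP=\partial_t+i\Lambda,\qquad A=x-t\nu(D)=e^{-it\Lambda}xe^{it\Lambda},\qquad L_j=t\partial_j+x_j\partial_t.$$
We denote by $Z^I$ a product of $|I|$ fields chosen among $\partial_t$, $\partial_j$, $L_j$ and the rotations $\Omega_{jk}$. These fields are divergence free in $\R^4$ and span a Lie algebra. Direct computations give
\begin{gather}
\PP L_j=(L_j+\nu_j(D))\PP,\qquad A\Lambda g=iLg-ix\PP g,\label{alg}\\
[L_j,q(D)]=i(\partial_jq)(D)\partial_t,\qquad[A,q(D)]=i(\nabla q)(D).\label{mult}
\end{gather}
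The other fields commute with $\PP$. Hence
\begin{equation}\label{comm}
\|\PP Z^Ig\|_2\lesssim\sum_{|J|\le|I|}\|Z^J\PP g\|_2.
\end{equation}
We also use the translation invariant norm
$$K(g)=\sup_{y\in\R^3}\big\||x-y|^{-1}g\big\|_2\lesssim\min\big\{\|\nabla g\|_2,\ \|g\|_\infty^{\frac23}\|g\|_2^{\frac13}\big\}.$$

All the a priori estimates are proved for the regularized equation
\begin{equation}\label{reg}
\PP u=-iV^\eta_uu,\qquad V^\eta_u=\theta\Big(a\Phi_u-b\big((\eta^2+|u|^2)^{\frac\kappa2}-\eta^\kappa\big)\Big),
\end{equation}
where $0<\eta\le1$ and $\theta=\theta_0(\eta t,\eta x)$. Here $\theta_0\in C_0^\infty(\R^4;[0,1])$ is radial and equal to $1$ near the origin, so $Z^I\theta$ is bounded uniformly in $\eta$. The nonlinearity in \eqref{reg} is smooth and compactly supported in $(t,x)$. By the standard $H^k$ theory, Schwartz data give solutions in $C^\infty_t\mathcal S_x$, which depend continuously on the data, conserve $\|u\|_2$, and exist as long as $\|u\|_\infty$ stays bounded. A global solution is a free wave for large $|t|$.

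We call such a global solution \emph{admissible} if $\|u(0)\|_{\Sigma^1}\le1$ and
\begin{equation}\label{boot}
\|u(t)\|_\infty^\kappa+K(u(t))\le\delta\jp{t}^{-1}\qquad\forall t\in\R.
\end{equation}
In this case $\|V_u^\eta\|_\infty\lesssim\delta\jp{t}^{-1}$. We shall fix a small exponent $\tau\in(0,\frac1{100})$, then $\delta$, and finally $\bar\eps$. Implicit constants may depend on $\tau$, but not on $\delta,\eps,\eta$.

\begin{prop}\label{stab}
Let $u,\tilde u$ be finite energy solutions of \eqref{SPS}, or of \eqref{reg}, with $u\in L^\infty_{loc}L^\infty$. Then $w=\tilde u-u$ satisfies
$$\Big|\frac d{dt}\|w\|_2^2\Big|\lesssim\Big(\|u\|_\infty^\kappa+K(u)\big(\|u\|_2+\|\tilde u\|_2\big)\Big)\|w\|_2^2.$$
If both solutions are admissible, then also $\|\PP w\|_2\lesssim\delta\jp{t}^{-1}\|w\|_2$.
\end{prop}
{\bf Proof.} We have $i\PP w=V_{\tilde u}w+(V_{\tilde u}-V_u)u$. The first term does not contribute to $\frac d{dt}\|w\|_2^2$, because $V_{\tilde u}$ is real. Since $|s^\kappa-1|\le|s-1|$ for $s\ge0$,
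$$\big||\tilde u|^\kappa-|u|^\kappa\big|\,|u|\le|u|^\kappa|w|.$$
The same bound holds for the regularized power, whose derivative is smaller. Finally, by the Minkowski inequality, $\|(\Phi_{\tilde u}-\Phi_u)u\|_2\le K(u)\,\||\tilde u|^2-|u|^2\|_1$.
\hfill$\Box$

\medskip
The next lemma compensates for the lack of Lorentz invariance of the Coulomb kernel. Commutators are understood as forms on $\mathcal S$.

\begin{lem}\label{cal}
Let $G$ be smooth away from $0$ and homogeneous of degree $d$, and let $\phi(x)=G(y-x)$. Then, uniformly in $y$,
\begin{itemize}
\item if $d=0$: $\ |(g,[\Lambda,\phi]h)|\lesssim\|\nabla g\|_2K(h)$;
\item if $d=1$: $\ |(g,[\Lambda,\phi]h)|\lesssim\|g\|_{H^1}\|h\|_{H^1}$;
\item if $d=1$: $\ |(h,[\Lambda,[\Lambda,\phi]]h)|\lesssim\|\Delta h\|_2K(h)$.
\end{itemize}
\end{lem}
{\bf Proof.} By differentiating $e^{-s\Lambda}[\Lambda,\phi]e^{-s\Lambda}$ in $s$, and then iterating, we get
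\begin{gather*}
[\Lambda,\phi]=\int_0^\infty e^{-s\Lambda}[-\Delta,\phi]e^{-s\Lambda}ds,\\
[\Lambda,[\Lambda,\phi]]=\int_0^\infty s\,e^{-s\Lambda}[\Delta,[\Delta,\phi]]e^{-s\Lambda}ds.
\end{gather*}
The kernel of $e^{-s\Lambda}$ is positive with integral $e^{-s}$, and all the norms involved are translation invariant. So it suffices to prove the bounds with $-\Delta$ in place of $\Lambda$. The first two follow from the Hardy inequality and
$$(g,[-\Delta,\phi]h)=\int\nabla\phi\cdot(\nabla\bar g\cdot h-\bar g\cdot\nabla h)=\int(2\nabla\phi\cdot\nabla\bar g+\Delta\phi\,\bar g)\cdot h.$$
For the third one we combine $|\nabla^2\phi|\lesssim|x-y|^{-1}$ with
\begin{gather*}
(h,[\Delta,[\Delta,\phi]]h)=\int\Delta\phi\,\Delta|h|^2-4\sum_{j,k}\int\partial_{jk}\phi\,\partial_j\bar h\cdot\partial_kh,\\
\int\frac{|\nabla h|^2}{|x-y|}=-2\pi|h(y)|^2-\re\int\frac{\bar h\cdot\Delta h}{|x-y|}\le K(h)\|\Delta h\|_2.
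\end{gather*}
\hfill$\Box$

\begin{prop}\label{energy}
If $\delta$ is small enough, every admissible solution satisfies, for $k=1,2$ and $t\in\R$,
\begin{multline*}
\sum_{|I|\le k}\Big(\|Z^Iu(t)\|_2+\int_{-|t|}^{|t|}\|\PP Z^Iu\|_2\,ds\Big)+\sum_{|I|\le k-1}\|AZ^Iu(t)\|_{H^1}\\
\lesssim\|u(0)\|_{\Sigma^k}\jp{t}^\tau.
\end{multline*}
\end{prop}
{\bf Proof.} Put $E_k=\sum_{|I|\le k}\|Z^Iu\|_2$, $\rho=|u|^2$ and $\Phi=\Phi_u$. Let $Z$ be a fixed real linear combination of our fields, with rotation part $\Omega$ and boost part $e\cdot L$, $e\in\R^3$. By polarization, modulo first order terms it is enough to estimate second order expressions of the form $Z^2$. For a kernel $G=G(x)$ we have
\begin{equation}\label{conv}
Z(G*\rho)=G*Z\rho+(\Omega G)*\rho+((e\cdot x)G)*\partial_t\rho.
\end{equation}
We set $G_j=(e\cdot x)^j/|x|$.

\medskip
{\em First step: one vector field.}
For any weight $\phi(x)$,
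\begin{equation}\label{heis}
\frac d{dt}(g,\phi u)=(\PP g,\phi u)+(g,\phi\PP u)+i(g,[\Lambda,\phi]u).
\end{equation}
Thus for $G=G_1$ or $G=\Omega G_1$, Lemma \ref{cal} and \eqref{boot} give
\begin{equation}\label{deg0}
\|G*\partial_t(\bar g\cdot u)\|_\infty\lesssim\|\PP g\|_2+\delta\jp{t}^{-1}\|g\|_{H^1}.
\end{equation}
Since $Z\Phi=G_0*Z\rho+G_1*\partial_t\rho$, we find $\|Z\Phi\|_\infty\lesssim\delta\jp{t}^{-1}E_1$. Therefore
\begin{equation}\label{pt}
|\PP u|\lesssim\delta\jp{t}^{-1}|u|,\qquad|Z\PP u|\lesssim\delta\jp{t}^{-1}\big(|Zu|+(1+E_1)|u|\big).
\end{equation}
Using the equation and \eqref{pt} to eliminate time derivatives, we get $E_k(0)\lesssim\|u(0)\|_{\Sigma^k}$, first for $k=1$ and then for $k=2$. By \eqref{comm}, \eqref{pt} and the Gronwall lemma,
\begin{equation}\label{E1}
\|\PP Zu\|_2\lesssim\delta\jp{t}^{-1}E_1,\qquad E_1\lesssim\|u(0)\|_{\Sigma^1}\jp{t}^{\frac\tau2}.
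\end{equation}
In particular $E_1^2\lesssim\|u(0)\|_{\Sigma^2}\jp{t}^\tau$.

\medskip
{\em Second step: two vector fields on the Coulomb term.}
From \eqref{conv} and $Z\partial_t=\partial_tZ-e\cdot\nabla$ we obtain
$$Z^2\Phi=G_0*Z^2\rho+2G_1*\partial_tZ\rho-(e\cdot\nabla G_1)*\rho+(\Omega G_1)*\partial_t\rho+G_2*\partial_t^2\rho.$$
Here $Z^2\rho=2|Zu|^2+2\re\bar u\cdot Z^2u$, and $\|(G_0*|Zu|^2)u\|_2\lesssim K(u)E_1^2$. The rest of the first term and the next three terms are $O(\delta\jp{t}^{-1}E_2)$ in $L^\infty$, by \eqref{boot}, \eqref{deg0} and \eqref{E1}. For the last term let $\phi=G_2(y-x)$. As the potential is real,
$$\frac{d^2}{dt^2}(u,\phi u)=2\re(\PP u,i[\Lambda,\phi]u)-(u,[\Lambda,[\Lambda,\phi]]u),$$
which is $O(\delta\jp{t}^{-1}(E_1^2+E_2))$ by Lemma \ref{cal}. Altogether
\begin{equation}\label{coul}
\|Z^2(\Phi u)\|_2\lesssim\delta\jp{t}^{-1}(E_2+E_1^2).
\end{equation}

{\em Third step: two vector fields on the exchange term.}
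Let $S=(\eta^2+|u|^2)^{1/2}$ and $F=(S^\kappa-\eta^\kappa)u$. Then
$$|Z^2F|\lesssim|u|^\kappa|Z^2u|+S^{\kappa-1}|Zu|^2.$$
The last term is controlled through the pointwise inequality
$$Z\big(S^{2\kappa-2}|Zu|^2\re\bar u\cdot Zu\big)\ge S^{2\kappa-2}\big((2\kappa-1)|Zu|^4-3|u||Zu|^2|Z^2u|\big),$$
in which $2\kappa-1>0$. We multiply by $\chi^4$, where $0\le\chi\in C_0^\infty(\R_t)$, integrate by parts over $\R^4$, and apply the Young inequality. Since $S^{2\kappa-2}|u|^2\le|u|^{2\kappa}$, this gives
\begin{equation}\label{mazya}
\iint\chi^4S^{2\kappa-2}|Zu|^4\lesssim\iint|u|^{2\kappa}\big(\chi^4|Z^2u|^2+|Z\chi|^4|u|^2\big).
\end{equation}
Let $J_1=[-1,1]$ and $J_T=\{T/2\le|t|\le T\}$ for dyadic $T\ge2$. Take $\chi=1$ on $J_T$, supported where $\jp{t}\sim T$ and $|t|\le2T$, with $|Z\chi|\lesssim\jp{x}/T$. Since the potential is real, $|\frac d{dt}\|x^\alpha u\|_2|\le\|[\Lambda,x^\alpha]u\|_2$, and so $\|\jp{x}^2u\|_2\lesssim\jp{t}^2\|u(0)\|_{\Sigma^2}$. Now \eqref{boot}, \eqref{mazya} and the Cauchy-Schwarz inequality in time yield
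\begin{equation}\label{exch}
\int_{J_T}\|Z^2F\|_2\,dt\lesssim\delta\Big(\sup_{|t|\le2T}E_2+\|u(0)\|_{\Sigma^2}\Big).
\end{equation}

{\em Fourth step: conclusion.}
The number $X=\sup_t\jp{t}^{-\tau}E_2$ is finite, because $E_2$ is constant for large $|t|$. By \eqref{comm} and \eqref{pt}--\eqref{exch},
$$\sum_{|I|\le2}\int_{J_T}\|\PP Z^Iu\|_2\,dt\lesssim\delta T^\tau\big(X+\|u(0)\|_{\Sigma^2}\big).$$
Summing over $T$ we get $X\lesssim\|u(0)\|_{\Sigma^2}+\delta X$. This proves the bounds which do not involve $A$.

By \eqref{alg} and \eqref{mult}, $\|Ag\|_{H^1}\lesssim\|Lg\|_2+\|g\|_2+\|x\PP g\|_2$. Using $x=A+t\nu(D)$, \eqref{alg} and \eqref{pt}, we have
\begin{gather*}
\|x\PP u\|_2\lesssim\delta(\|Au\|_2+\|u\|_2),\\
\|x\PP Zu\|_2\lesssim\delta\big(\|AZu\|_2+E_1+(1+E_1)(\|Au\|_2+\|u\|_2)\big).
\end{gather*}
For small $\delta$ we deduce $\|Au\|_{H^1}\lesssim E_1$, and then $\|AZu\|_{H^1}\lesssim E_2+E_1^2$.
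\hfill$\Box$

\medskip
We turn to the linear estimates which convert these bounds into decay. For a fixed $t\ge1$ let
$$[g]=\|g(t/2)\|_2+\int_{t/2}^{2t}\|\PP g\|_2\,ds.$$

\begin{prop}\label{decay}
Let $t\ge1$. If $g\in C^\infty_t\mathcal S_x$ and $|x|\le t/2$, then
\begin{equation}\label{inner}
|g(t,x)|\lesssim t^{-\frac32}[g]^{\frac14}\Big(\sum_{|I|\le2}[Z^Ig]\Big)^{\frac34}.
\end{equation}
If $g\in\mathcal S$, $\hat g$ is supported in $|\xi|\le2N$, and $r\ge t/2$, then
\begin{equation}\label{outer}
\int_{S^2}|g(r\omega)|^2d\omega\lesssim t^{-3}N^3\|g\|_2\big(\|g\|_2+\|Ag\|_2\big).
\end{equation}
\end{prop}
{\bf Proof.} A free wave $\phi(s)=e^{-is\Lambda}f$ solves the Klein-Gordon equation. Its energy flux through the hyperboloid $\mathcal H=\{s=\sqrt{\lambda^2+|y|^2}\}$ is at most the total energy, which gives
\begin{equation}\label{flux}
\int_{\mathcal H}\Big(|\phi|^2+\frac{\lambda^2}{s^2}|\partial_s\phi|^2\Big)dy\le2\|\Lambda f\|_2^2.
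\end{equation}
The derivative along $\mathcal H$ with respect to $y_j$ is $s^{-1}L_j$.

\medskip
{\em Proof of \eqref{inner}.} Take $\lambda^2=t^2-|x|^2$. On $\mathcal H'=\mathcal H\cap\{|y|\le t\}$ we have $t/2\le s\le2t$ and $\lambda\sim s$. By \eqref{flux}, applied to $\Lambda^{-1}\phi$, and the Duhamel formula, $\|Z^Ig\|_{L^2(\mathcal H',dy)}\lesssim[Z^Ig]$. It remains to apply to $h=g|_{\mathcal H'}$ the Gagliardo-Nirenberg inequality on the ball of radius $t$:
$$\|h\|_{L^\infty}\lesssim t^{-\frac32}\|h\|_{L^2}^{\frac14}\Big(\sum_{k\le2}t^k\|\nabla^kh\|_{L^2}\Big)^{\frac34}.$$

{\em Proof of \eqref{outer}.} Let $f=e^{it\Lambda}g$, so that $\phi(t)=g$ and $\|xf\|_2=\|Ag\|_2$. If $r<t$ we take $\lambda^2=t^2-r^2$ and integrate radially along $\mathcal H$ from $r$ to infinity. Since $L\phi$ is the free wave with datum $-ix\Lambda f$, \eqref{flux} gives
$$\int_{S^2}|g(r\omega)|^2d\omega\le\frac2{r^2t}\int_{\mathcal H}|\phi||L\phi|\,dy\lesssim t^{-3}\|\Lambda f\|_2\|\Lambda x\Lambda f\|_2,$$
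and \eqref{outer} follows. If $r\ge t$ we start from
\begin{equation}\label{strauss}
\int_{S^2}|g(r\omega)|^2d\omega\le2r^{-2}\|g\|_{L^2(|x|>r)}\|\nabla g\|_{L^2(|x|>r)}
\end{equation}
and apply the following claim to $\phi$ and to $\nabla\phi$.

\medskip
{\bf Claim} $\ t\int_{|x|>t}|\phi(t)|^2dx\lesssim N^2\|f\|_2\|\jp{x}f\|_2$.

\medskip
Regard $\psi=r\phi$ as a function of $(s,r)$ with values in $L^2(S^2)$. It solves $\psi_{ss}-\psi_{rr}+U\psi=0$, where $U=1-r^{-2}\Delta_{S^2}\ge1$ and $\partial_rU\le0$. With scalar products in $L^2(S^2)$, put
$$q=(\psi,U\psi),\qquad \mathsf e=|\psi_s|^2+|\psi_r|^2+q,\qquad \mathsf m=2\re(\psi_s,\psi_r).$$
Then $\mathsf e+\mathsf m\ge q\ge|\psi|^2$ and
$$\partial_s(r\mathsf e+s\mathsf m)=\partial_r\big(r\mathsf m+s(\mathsf e-2q)\big)+s(\psi,(\partial_rU)\psi).$$
Hence $Q(s)=\int_s^\infty(r\mathsf e+s\mathsf m)dr$ satisfies $Q'(s)\le-2s(\mathsf e+\mathsf m-q)|_{r=s}\le0$. The left side of the claim is at most $Q(t)$, while
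$$Q(0)\lesssim\int|x|\big(|\Lambda f|^2+|\nabla f|^2+|f|^2\big)+\int\frac{|f|^2}{|x|}\lesssim N^2\|f\|_2\|\jp{x}f\|_2.$$
\hfill$\Box$

\medskip
The following two lemmas describe the density. The first one shows that at low frequency it varies only on the scale $t$. From now on $C_0$ denotes absolute constants.

\begin{lem}\label{bil}
Let $t\ge1$ and $g\in\mathcal S$, with $\hat g$ supported in $|\xi|\le2N$. Then
\begin{gather}
\|g\|_6\lesssim N^{C_0}t^{-1}\big(\|g\|_2+\|Ag\|_2\big),\label{L6}\\
\|\nabla|g|^2\|_6\lesssim N^{C_0}t^{-\frac32}\big(\|g\|_6+\|Ag\|_6\big)^2.\label{grad}
\end{gather}
\end{lem}
{\bf Proof.} Since $\nabla\nu\ge\jp{\xi}^{-3}$, we can write $\xi-\xi'=B(\xi,\xi')(\nu(\xi)-\nu(\xi'))$, where $B$ is the inverse of the average of $\nabla\nu$ over $[\xi',\xi]$. After a cutoff to $|\xi|,|\xi'|\le4N$, every derivative of $B$ is bounded by a power of $N$. From $\widehat{Ag}=(i\nabla-t\nu)\hat g$ we get
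$$t(\nu(\xi)-\nu(\xi'))\,\hat g\cdot\overline{\hat g'}=i(\nabla_\xi+\nabla_{\xi'})(\hat g\cdot\overline{\hat g'})-\widehat{Ag}\cdot\overline{\hat g'}+\hat g\cdot\overline{\widehat{Ag}{}'},$$
where a prime means evaluation at $\xi'$. Multiply by $Be^{ix\cdot(\xi-\xi')}$ and integrate by parts, noticing that $\nabla_\xi+\nabla_{\xi'}$ annihilates the exponential. This expresses $t\nabla|g|^2$ through bilinear multipliers acting on $(g,g)$, $(Ag,g)$ and $(g,Ag)$, with kernels of norm $O(N^{C_0})$ in $L^1(\R^6)$. Therefore
$$t\|\nabla|g|^2\|_r\lesssim N^{C_0}\big(\|g\|_p+\|Ag\|_p\big)\|g\|_q,\qquad\tfrac1r=\tfrac1p+\tfrac1q.$$
The choice $(p,q)=(2,6)$ and the inequality $\|g\|_6^2\lesssim\|\nabla|g|^2\|_{3/2}$ give \eqref{L6}. The choice $(6,\infty)$ and the inequality $\|g\|_\infty^3\lesssim\|g\|_6\|\nabla|g|^2\|_6$ give first $\|g\|_\infty\lesssim N^{C_0}t^{-1/2}(\|g\|_6+\|Ag\|_6)$, and then \eqref{grad}.
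\hfill$\Box$

\begin{lem}\label{transp}
Let $t\ge1$, $G\in\mathcal S$ and $|G|_*=\int(|k|+|k|^2)|\hat G(k)|dk$. Then
\begin{equation}\label{xv}
\|(G(x/t)-G(\nu(D)))g\|_2\lesssim t^{-1}|G|_*\big(\|g\|_2+\|Ag\|_2\big).
\end{equation}
Moreover every smooth solution of \eqref{reg} satisfies
\begin{equation}\label{mass}
\Big|\frac d{dt}\int G(x/t)|u|^2dx\Big|\lesssim t^{-2}|G|_*\|u\|_2\big(\|u\|_2+\|Au\|_2\big).
\end{equation}
\end{lem}
{\bf Proof.} By Fourier inversion it suffices to consider $G(v)=e^{ik\cdot v}$. For \eqref{xv}, integrate over $0\le s\le1$ the identity
$$\frac d{ds}\,e^{isk\cdot x/t}e^{i(1-s)k\cdot\nu(D)}g=\frac it\,e^{isk\cdot x/t}(k\cdot A)e^{i(1-s)k\cdot\nu(D)}g$$
and use \eqref{mult}. The derivative in \eqref{mass} equals $(u,Tu)$, where
$$T=i[\Lambda,e^{ik\cdot x/t}]+\partial_te^{ik\cdot x/t}=ie^{ik\cdot x/t}\Big(\jp{D+k/t}-\jp{D}-\frac{k\cdot x}{t^2}\Big).$$
By the Taylor formula, the last bracket is $-t^{-2}k\cdot A$ plus an operator of norm $O(|k|^2t^{-2})$.
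\hfill$\Box$

\medskip
We can now remove the loss $t^\tau$. Fix a standard mollifier $\varphi_\ell=\ell^{-3}\varphi(\cdot/\ell)$ and let
$$n(t,v)=t^3|u(t,tv)|^2,\qquad\ell(t)=t^{-\frac1{10}}.$$

\begin{prop}\label{dens}
Let $p\in\{8,\infty\}$ and $\gamma>0$, and let $\tau$ be small in terms of $\gamma$. Let $u$ and $u^{(N)}$ be admissible solutions such that
$$\|u(0)\|_{\Sigma^1}+\|u^{(N)}(0)\|_{\Sigma^1}\lesssim\eps,\qquad\|u^{(N)}(0)\|_{\Sigma^2}\lesssim\eps N,$$
\begin{equation}\label{appr}
\|u^{(N)}\|_p+N^\gamma\|u-P_{\le N}u^{(N)}\|_p\lesssim\eps\,t^{2\tau-\frac32+\frac3p}\qquad\forall t\ge1,\ \forall N.
\end{equation}
Then there is $c>0$ such that, for $t'\ge t\ge1$,
\begin{equation}\label{cauchy}
\|n(t)\|_{\frac p2}\lesssim\eps^2,\qquad\|n(t')-n(t)*\varphi_{\ell(t)}\|_{\frac p2}\lesssim\eps^2t^{-c}.
\end{equation}
Moreover $K(u(t))\lesssim\eps/t$ for $t\ge1$.
\end{prop}
{\bf Proof.} {\em First step: regularity in $v$.}
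Write $\tilde u=u^{(N)}$ and $g=P_{\le N}\tilde u=q(D)\Lambda\tilde u$. By \eqref{alg} and \eqref{mult},
$$Ag=q(D)\big(iL\tilde u-V^\eta_{\tilde u}A\tilde u-tV^\eta_{\tilde u}\nu(D)\tilde u\big)+i(\nabla q)(D)\Lambda\tilde u.$$
We bound the first term in $L^6$ by \eqref{L6}, and the second one by the Bernstein inequality, using Proposition \ref{energy} in both cases. For the other two we use that $\nu(D)$ is bounded on $L^6$, and that $\|\tilde u\|_6\lesssim\eps t^{2\tau-1}$ by interpolation between $L^2$ and $L^p$. Thus
$$\|g\|_6+\|Ag\|_6\lesssim\eps N^{C_0}t^{2\tau-1}.$$
By \eqref{grad}, $\tilde n(v)=t^3|g(tv)|^2$ satisfies $\|\nabla\tilde n\|_6\lesssim\eps^2N^{C_0}t^{4\tau}$. Also $\|\tilde n\|_1\lesssim\eps^2$. The Morrey inequality, interpolation and \eqref{appr} give, for $\ell\le1$,
$$\|\tilde n-\tilde n*\varphi_\ell\|_{\frac p2}\lesssim\eps^2t^{4\tau}N^{C_0}\ell^{\frac38},\qquad\|n-\tilde n\|_{\frac p2}\lesssim\eps^2t^{4\tau}N^{-\gamma}.$$
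Taking $N$ comparable to a small power of $1/\ell$, we find $c_0=c_0(\gamma)\in(0,1)$ such that
\begin{equation}\label{holder}
\|n(t)-n(t)*\varphi_\ell\|_{\frac p2}\lesssim\eps^2t^{4\tau}\ell^{c_0}.
\end{equation}
We require $\tau\le c_0/100$.

\medskip
{\em Second step: slow variation in $t$.}
Fix $\ell=\ell(t)$ and let $t\le t'\le2t$. We apply \eqref{mass} with $G=\varphi_\ell(v-\cdot)$, for which $|G|_*\lesssim\ell^{-5}$, and obtain
$$\|(n(t')-n(t))*\varphi_\ell\|_\infty\lesssim\eps^2t^{\tau-\frac12}.$$
The same function is $O(\eps^2)$ in $L^1$, hence $O(\eps^2t^{-1/4})$ in $L^{p/2}$. Together with \eqref{holder}, this proves the second bound in \eqref{cauchy} for $t'\le2t$, with $c=c_0/20$. The same bound then holds for $n(t')-n(t)$. Summing over dyadic intervals and using $\|n(1)\|_{p/2}\lesssim\eps^2$, we get \eqref{cauchy} in full. Finally, since $|v|^{-2}\in L^{4/3}+L^\infty$,
$$K(u(t))^2=t^{-2}\||v|^{-2}*n(t)\|_\infty\lesssim t^{-2}\big(\|n(t)\|_1+\|n(t)\|_4\big)\lesssim\eps^2t^{-2}.$$
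\hfill$\Box$

\begin{prop}\label{asym}
Let $u\in C(\R;H^1)$ solve \eqref{SPS} and satisfy \eqref{cauchy}, as well as $\|u\|_2\lesssim\eps\le1$ and $\|Au\|_2\lesssim\eps t^\tau$ for $t\ge1$.
\begin{itemize}
\item If $\kappa=\frac23$ and $p=\infty$, then \eqref{scat} and \eqref{phase} hold.
\item If $p=8$ and $\|u(t)\|_\infty^\kappa\lesssim t^{-1-c}$, then they hold without the second term of \eqref{phase}.
\end{itemize}
\end{prop}
{\bf Proof.} The constant $c>0$ may decrease from line to line. By \eqref{cauchy} there is $n_\infty\in L^1\cap L^{p/2}$ with $\|n(t)-n_\infty\|_{p/2}\lesssim t^{-c}$. If $p=\infty$, then $n_\infty$ is within $O(\ell^c)$ of a function with Lipschitz constant $O(1/\ell)$ for every $\ell\le1$, so it is H\"older continuous. Put
$$W=a|v|^{-1}*n_\infty-b\,n_\infty^{1/3},$$
omitting the last term in the second case. The first term is bounded and Lipschitz, hence $W$ is bounded and H\"older continuous. Using $\||v|^{-1}*h\|_\infty^2\lesssim\|h\|_1\|h\|_3$, we get in both cases
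$$\|V_u(t)-t^{-1}W(x/t)\|_\infty\lesssim t^{-1-c}.$$
Let $\zeta\in C_0^\infty$ be equal to $1$ on the unit ball, so that $\zeta(\nu(D))=1$. We apply \eqref{xv} to $\zeta$ and to $G=(\zeta W)*\varphi_{\ell(t)}$. Since $\|G-\zeta W\|_\infty\lesssim t^{-c}$ and $|G|_*\lesssim t^{1/2}$, it follows that
$$\|(W(x/t)-W(\nu(D)))u\|_2\lesssim\eps t^{-c}.$$
So the time derivative of $e^{it\Lambda+iW(\nu(D))\log t}u(t)$ is $O(\eps t^{-1-c})$ in $L^2$. This proves \eqref{scat} with $\Theta=W\circ\nu$. By \eqref{xv} again, for every $G\in C_0^\infty$,
$$\int G\,n_\infty\,dv=\lim_{t\to\infty}(u,G(\nu(D))u)=\int G(\nu(\xi))|\hat u_+(\xi)|^2d\xi.$$
As $\det\nabla\nu=\jp{\xi}^{-5}$, the function $n_\infty$ vanishes outside the unit ball and $n_\infty(\nu(\xi))=\jp{\xi}^5|\hat u_+(\xi)|^2$. This is \eqref{phase}.
\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{main}.}
Uniqueness follows from Proposition \ref{stab}. We may assume $\sigma<2$. Fix $\mu\in(\frac32,\sigma)$ and $\gamma=\frac12(\mu-\frac32)$, and choose $\tau$ as in Proposition \ref{dens}.

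\medskip
{\em First step: approximation of the datum.}
Let $\chi_R$ be a radial dyadic partition of unity in $x$. For $|\alpha|\le k\le2$, the kernel of $\partial^\alpha P_N\Lambda^{-\sigma}$ has norm $O(N^{k-\sigma})$ in $L^1(\jp{x}^\sigma dx)$. Hence $\|\chi_RP_Nu_0\|_{\Sigma^k}\lesssim\eps(RN)^{k-\sigma}$ for $k=0,1,2$. The functions
$$f_M=\sum_{RN\le M}\chi_RP_Nu_0\in C_0^\infty,\qquad f_{1/2}=0,$$
are spherical for the same representation, converge to $u_0$ in $L^2$, and satisfy
$$\|f_M-f_{M/2}\|_2\lesssim\eps M^{-\mu},\qquad\|f_M\|_{\Sigma^1}\lesssim\eps,\qquad\|f_M\|_{\Sigma^2}\lesssim\eps M^{2-\mu}.$$
Fix $\eta$ and $M_*$. For $\lambda\in[0,1]$ let $u_M$ solve \eqref{reg} with datum $\lambda f_M$.

\medskip
{\em Second step: improvement of \eqref{boot}.}
Assume that $u_M$ is admissible for all $M\le M_*$, and let $w_M=u_M-u_{M/2}$. By Propositions \ref{stab} and \ref{energy}, for small $\delta$ and $t\ge1$,
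\begin{gather*}
\|w_M\|_2+[w_M]\lesssim\eps t^\tau M^{-\mu},\\
\|w_M\|_{H^2}+\|Aw_M\|_{H^2}+\sum_{|I|\le2}[Z^Iw_M]\lesssim\eps t^\tau M^{2-\mu}.
\end{gather*}
By \eqref{mult}, $Z^IP_N$ is a sum of terms $q(D)Z^J$ with $|J|\le|I|$ and uniformly bounded symbols. So $g=P_Nw_M$ satisfies
\begin{gather*}
\|g\|_2+[g]\lesssim\eps t^\tau M^{-\mu}\min\{1,M/N\}^2,\\
N^2\big(\|g\|_2+\|Ag\|_2\big)+\sum_{|I|\le2}[Z^Ig]\lesssim\eps t^\tau M^{2-\mu}.
\end{gather*}
The function $g$ is spherical, so $|g|$ is radial and \eqref{outer} is a pointwise bound. This is the only use of the symmetry. Proposition \ref{decay} gives
$$t^{\frac32}\|P_Nw_M\|_\infty\lesssim\eps t^\tau M^{\frac32-\mu}\min\{1,M/N\}^{\frac12}\le\eps t^\tau(MN)^{-\gamma}.$$
By summation, \eqref{appr} holds with $p=\infty$, $u=u_M$ and $u^{(N)}=u_{\min\{M,N\}}$. Proposition \ref{dens} yields
\begin{equation}\label{final}
\|u_M(t)\|_\infty\lesssim\eps\jp{t}^{-\frac32},\qquad K(u_M(t))\lesssim\eps\jp{t}^{-1}
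\end{equation}
for $t\ge1$. The same holds for $t\le-1$, by considering $\overline{u_M(-t)}$. For $|t|\le1$ it follows from $K(u_M)\lesssim\|\nabla u_M\|_2$ and
$$\|w_M\|_\infty\lesssim\|w_M\|_2^{\frac14}\|w_M\|_{H^2}^{\frac34}\lesssim\eps M^{\frac32-\mu}.$$
Thus, if $\bar\eps$ is small, \eqref{boot} holds with $\delta/2$ in place of $\delta$.

\medskip
{\em Third step: continuity and passage to the limit.}
Consider the set of $\lambda$ for which all the $u_M$, $M\le M_*$, are admissible. It contains $0$. It is closed, by continuous dependence and the $L^\infty$ continuation criterion. It is open by the second step. Indeed, outside a fixed time interval the solutions are free waves whose data depend continuously on $\lambda$ in $\mathcal S$, so the best constant in \eqref{boot} is continuous in $\lambda$. Therefore we can take $\lambda=1$, and all the above bounds hold uniformly in $M$ and $\eta$.

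Interpolating the bounds on $w_M$, we see that $u_M$ is bounded in $H^s$ for every $s<\mu$, locally uniformly in time. Moreover $xu_M$ and $\partial_tu_M$ are locally bounded in $L^2$. By the Ascoli theorem, along a sequence $M\to\infty$, $\eta\to0$, we have convergence in $C_{loc}(\R;H^s)$ for every $s<\mu$. The limit $u$ solves \eqref{SPS} and inherits \eqref{final}, \eqref{cauchy} and $\|Au\|_2\lesssim\eps\jp{t}^\tau$. Proposition \ref{asym} completes the proof.
\hfill$\Box$

\section{Proof of Theorem \ref{sharp}}

For $k\ge0$ the Cauchy-Schwarz inequality gives
$$\omega_k(\xi):=\jp{\xi}-\frac{1+k\xi_1}{\jp{k}}\ge0.$$
We consider the following combination of energy, mass and momentum:
$$\mathcal E_k(u)=\frac12(u,\omega_k(D)u)+\frac a4\int\Phi_u|u|^2dx-\frac{3b}8\int|u|^{\frac83}dx.$$

\begin{lem}\label{neg}
Let $u\in L^\infty_{loc}(\R;L^\infty)$ be a finite energy solution with $u_0\in H^1$ and $\mathcal E_k(u_0)<0$. Then $\inf_t\|u(t)\|_\infty>0$.
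\end{lem}
{\bf Proof.} Proposition \ref{stab}, applied to $u$ and its translates, shows that $u\in L^\infty_{loc}H^1$. Hence $\partial_tu\in L^\infty_{loc}L^2$, which justifies the conservation laws. Since the first two terms of $\mathcal E_k$ are nonnegative,
$$\tfrac{3b}8\|u(t)\|_\infty^{2/3}\|u_0\|_2^2\ge-\mathcal E_k(u_0)>0.$$
\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{sharp}.}
Fix a radial $\psi\in\mathcal S\setminus\{0\}$ with $\hat\psi$ supported in $|\xi|\le\frac12$. For $B,k\ge1$ let
$$u_0(x)=Bk^{-\frac32}e^{ikx_1}\psi(kx_1,x_2,x_3).$$
On the support of $\hat u_0$ we have $\xi_1\sim k$ and $|\xi_2|+|\xi_3|\le1$, so $\omega_k\lesssim1/k$. We bound the Coulomb kernel by $|(x_2-y_2,x_3-y_3)|^{-1}$ and obtain
$$\mathcal E_k(u_0)\le\big(CB^2-cB^{\frac83}\big)k^{-5}+CB^4k^{-8},\qquad\|u_0\|_{\Sigma^\sigma}\le CBk^{\sigma-2}.$$
Fix $B$ so that the bracket is negative, and let $k\to\infty$. Lemma \ref{neg} proves the first assertion. For the second one take $u_0=Br^{-3}\psi(x/r)$ with $r\ge1$. Since $\omega_0\le|\xi|^2/2$,
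$$\mathcal E_0(u_0)\le\big(CB^2-cB^{\frac83}\big)r^{-5}+CB^4r^{-7},\qquad\|u_0\|_{\Sigma^\sigma}\le CBr^{\sigma-\frac32},$$
and we conclude in the same way as $r\to\infty$.
\hfill$\Box$

\section{Proof of Theorem \ref{nonrad}}

The symmetry is now replaced by the angular regularity contained in Proposition \ref{energy}.

\begin{lem}\label{ang}
Let $u$ be admissible with $\|u(0)\|_{\Sigma^2}\lesssim\eps$. Then for $t\ge1$
$$\|u(t)\|_\infty\lesssim\eps t^{2\tau-\frac54},\qquad\|P_Nu(t)\|_8\lesssim\eps t^{2\tau-\frac98}N^{-\frac18}.$$
\end{lem}
{\bf Proof.} Let $g=P_Nu$. By Proposition \ref{energy} and \eqref{inner}, $|g|\lesssim\eps t^{\tau-3/2}N^{-1/2}$ for $|x|\le t/2$. Proposition \ref{energy} also gives
$$N\sum_{|I|\le1}\big(\|\Omega^Ig\|_2+\|A\Omega^Ig\|_2\big)+\sum_{|I|\le2}\|\Omega^Ig\|_2\lesssim\eps t^\tau.$$
For $r\ge t/2$ we apply \eqref{outer} and \eqref{strauss} to the functions $\Omega^Ig$, and find
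\begin{gather*}
\|g(r\cdot)\|_{H^1(S^2)}\lesssim\eps t^\tau\min\big\{t^{-\frac32}N^{\frac12},\ t^{-1}N^{-\frac12}\big\},\\
\|g(r\cdot)\|_{H^2(S^2)}\lesssim\eps t^{\tau-1}N^{\frac12}.
\end{gather*}
By interpolation and the embedding $H^{1+\tau}(S^2)\subset L^\infty(S^2)$,
$$\|P_Nu\|_\infty\lesssim\eps t^\tau\min\big\{t^{\frac\tau2-\frac32}N^{\frac12},\ t^{-1}N^{\tau-\frac12}\big\}.$$
We sum the first bound over $N\le\sqrt t$ and the second over $N>\sqrt t$ to get the $L^\infty$ estimate. Interpolating the first bound with $\|P_Nu\|_2\lesssim\eps t^\tau N^{-2}$ gives the $L^8$ estimate.
\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{nonrad}.}
Choose $\tau$ as in Proposition \ref{dens} with $\gamma=\frac18$, and so small that $\kappa(\frac54-2\tau)>1$. Let $u$ be an admissible solution with $\|u(0)\|_{\Sigma^2}\le2\eps$. By Lemma \ref{ang}, \eqref{appr} holds with $p=8$ and $u^{(N)}=u$. Hence \eqref{cauchy} holds, and
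$$K(u(t))\lesssim\eps\jp{t}^{-1},\qquad\|u(t)\|_\infty^\kappa\lesssim\eps^\kappa\jp{t}^{-1-c}.$$
For $|t|\le1$ these bounds follow from the $H^2$ estimate, and for $t\le-1$ from time reversal. They improve \eqref{boot} when $\bar\eps$ is small. By the continuity argument in the proof of Theorem \ref{main}, every Schwartz datum of norm at most $2\eps$ in $\Sigma^2$ generates an admissible solution.

We approximate $u_0$ in $\Sigma^2$ by such data and let $\eta\to0$. As before, a subsequence converges in $C_{loc}(\R;H^s)$, $s<2$, to a solution of \eqref{SPS} which inherits all the bounds. The $L^8$ decay is the first inequality in \eqref{cauchy}. Uniqueness follows from Proposition \ref{stab}, and the asymptotics from the second case of Proposition \ref{asym}.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BGLV} J. Bellazzini, V. Georgiev, E. Lenzmann, N. Visciglia, {\sl On traveling solitary waves and absence of small data scattering for nonlinear half-wave equations}, Comm. Math. Phys. 372 (2019), 713--732.
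\bibitem{BGV} J. Bellazzini, V. Georgiev, N. Visciglia, {\sl Long time dynamics for semirelativistic NLS and half wave in arbitrary dimension}, arXiv:1611.04823.
\bibitem{BOV} J. Bellazzini, T. Ozawa, N. Visciglia, {\sl Ground states for semi-relativistic Schr\"odinger-Poisson-Slater energy}, Funkcial. Ekvac. 60 (2017), 353--369.
\bibitem{BS} J. L. Bona, R. Smith, {\sl The initial-value problem for the Korteweg-de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A 278 (1975), 555--601.
\bibitem{BFF} S. Breteaux, M. Fantechi, J. Faupin, {\sl Existence of solutions for time-dependent fractional Kohn-Sham equations}, arXiv:2606.01321.
\bibitem{D} V. D. Dinh, {\sl On the Cauchy problem for the nonlinear semi-relativistic equation in Sobolev spaces}, arXiv:1701.00852.
\bibitem{FJL} J. Fr\"ohlich, B. L. G. Jonsson, E. Lenzmann, {\sl Boson stars as solitary waves}, Comm. Math. Phys. 274 (2007), 1--30.
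\bibitem{FGO} K. Fujiwara, V. Georgiev, T. Ozawa, {\sl On global well-posedness for nonlinear semirelativistic equations in some scaling subcritical and critical cases}, arXiv:1611.09674.
\bibitem{HN} N. Hayashi, P. I. Naumkin, {\sl Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. 120 (1998), 369--389.
\bibitem{HN2} N. Hayashi, P. I. Naumkin, {\sl Scattering operator for nonlinear Klein-Gordon equations in higher space dimensions}, J. Differential Equations 244 (2008), 188--199.
\bibitem{HW} K. Hidano, C. Wang, {\sl Fractional derivatives of composite functions and the Cauchy problem for the nonlinear half wave equation}, arXiv:1707.08319.
\bibitem{HX} W. Huang, M. Xie, {\sl A common structure for modified scattering: Vlasov-Riesz, Hartree, and their coupling}, arXiv:2610.02643.
\bibitem{IT} M. Ifrim, D. Tataru, {\sl Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension}, Nonlinearity 28 (2015), 2661--2675.
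\bibitem{KP} A. Ka{\l}amajska, J. Peszek, {\sl On some nonlinear extensions of the Gagliardo-Nirenberg inequality with applications to nonlinear eigenvalue problems}, arXiv:1104.1967.
\bibitem{KLYY} M. Kawamoto, J. Lee, C. Yang, C. You, {\sl Modified scattering for the time-dependent Kohn-Sham equation}, arXiv:2605.29331.
\bibitem{K} S. Klainerman, {\sl Global existence of small amplitude solutions to nonlinear Klein-Gordon equations in four space-time dimensions}, Comm. Pure Appl. Math. 38 (1985), 631--641.
\bibitem{Le} E. Lenzmann, {\sl Well-posedness for semi-relativistic Hartree equations of critical type}, Math. Phys. Anal. Geom. 10 (2007), 43--64.
\bibitem{O} T. Ozawa, {\sl Long range scattering for nonlinear Schr\"odinger equations in one space dimension}, Comm. Math. Phys. 139 (1991), 479--493.
\bibitem{PT} B. Pineau, M. A. Taylor, {\sl On the optimal Sobolev threshold for evolution equations with rough nonlinearities}, arXiv:2505.14966.
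\bibitem{P} F. Pusateri, {\sl Modified scattering for the boson star equation}, Comm. Math. Phys. 332 (2014), 1203--1234.
\bibitem{PS} F. Pusateri, I. M. Sigal, {\sl Long-time behaviour of time-dependent density functional theory}, Arch. Ration. Mech. Anal. 241 (2021), 447--473.
\bibitem{KG} {\sl Small data scattering for the three-dimensional nonlinear Klein-Gordon equation with power $5/3<p\le9/5$}, preprint, arXiv:2612.33908.

\end{thebibliography}
\end{document}
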